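\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Finite Length of the W-shaped Wave Induced by Small Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition between the Peregrine rogue wave and the w-shaped traveling wave of the Hirota equation is studied for arbitrary small perturbations of the input. We prove that the perturbed wave stays uniformly close to the rational family, and that it drifts along this family by an explicit $z^{4/3}$ law fixed by its momentum and Hamiltonian. The estimate is uniform in the background frequency. It cuts off the known divergence $1/G_0$ of the wave length, where $G_0$ is the baseband modulation instability gain: under perturbations of $H^1$ size $\eta$ the least length is of order $1/(G_0+\eta^{3/4})$, and we obtain the exact crossover function. On the stability line a generic perturbation turns the traveling wave back into a rogue wave. Near this line it can make the full peak occur three times.
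\end{abstract}
\maketitle

The Peregrine rogue wave \cite{Peregrine} has been produced in optical fibers \cite{Kibler}, water tanks \cite{water} and plasmas \cite{plasma}, and its occurrence is tied to modulation instability (MI) at low perturbation frequency \cite{Baronio}. In the Hirota equation (HE) \cite{Hirota,Ank}, the strength of this instability is controlled by the background frequency $q$. Liu, Yang, Zhao and Yang \cite{Liu} showed that the baseband gain $G_0$ vanishes on a stability line $q=q_s$, that the length of the rogue wave is proportional to $1/G_0$, and that on the line the wave becomes a w-shaped traveling wave of infinite length. Similar conversions occur for breathers \cite{Chowdury}.

This law describes one exact solution, and the limiting wave is known to be fragile. For real perturbations, Pelinovsky and Grimshaw \cite{PG} and Klaus, Pelinovsky and Rothos \cite{KPR} analyzed the splitting of its Lax eigenvalue and observed numerically its conversion into a soliton or a breather. Ling, Liu, Wang and Yang \cite{Ling} recently proved that it is spectrally stable but orbitally unstable. Their unweighted result uses a special rational solution, whose initial error is $O(Z^{-1/6})$ when it exits at distance $Z$, and no optimal rate is claimed. For compactly supported perturbations they obtain exit in a weighted norm, which, as they point out, does not show that the core of the wave breaks up. To our knowledge, neither the evolution of the core under a general perturbation nor its lifetime has been determined. Here we determine both, uniformly across the transition [see Eqs.~(\ref{drift}) and (\ref{length})].

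We write the HE, with real $\beta\neq0$, as
\begin{equation}
iE_z+\tfrac12E_{tt}+|E|^2E-i\beta(E_{ttt}+6|E|^2E_t)=0.
\end{equation}
Its plane wave is $E_0=ae^{i\theta}$, where $a>0$ and $\theta=qt+[a^2-q^2/2+\beta(6qa^2-q^3)]z$. A modulation of frequency $|Q|<2a$ grows at the rate $G=\frac12|1-q/q_s||Q|\sqrt{4a^2-Q^2}$, with $q_s=-1/(6\beta)$. The gain used in Ref.~\cite{Liu} is $G_0=\lim_{Q\to0}2G/|Q|=2a|1-q/q_s|$. Setting
\[
E=E_0u,\qquad x=a(\upsilon z-t),\qquad \zeta=\beta a^3z,
\]
with $\upsilon=q+3\beta q^2-6\beta a^2$, we obtain
\begin{multline}\label{u}
u_\zeta+u_{xxx}+6(|u|^2-1)u_x\\
=i\nu\left[\tfrac12u_{xx}+(|u|^2-1)u\right].
\end{multline}
The only parameter left is $\nu=(1-q/q_s)/(\beta a)$, and $|\nu|=G_0/(2|\beta|a^2)$. The rational solution is $u=P(x,\tau_0+\nu\zeta)$, where
\begin{equation}
P(x,\tau)=\frac{1+2i\tau}{x^2+\tau^2+1/4}-1 .
\end{equation}
Its peak intensity is
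\begin{equation}\label{peak}
\max_x|P|^2=1+\frac{8}{1+4\tau^2}.
\end{equation}
Thus $\tau$ marks the stage of the growth and decay cycle. For $\nu=0$ the stage is frozen, and $\tau_0=0$ gives the w-shaped wave.

We now perturb the input,
\begin{equation}\label{data}
u(x,0)=P(x,\tau_0)+h(x),\qquad \|h\|_{H^1}\le\eta .
\end{equation}
Here $\|h\|_{H^1}^2=\|h\|^2+\|h_x\|^2$, and $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. The complex function $h$ is taken in $H^\infty=\bigcap_sH^s$, but no estimate below depends on its higher norms. The Hamiltonian and momentum of the input are
\begin{equation}
\begin{split}
\cH&=\int\left[(|u|^2-1)^2-|u_x|^2\right]dx,\\
\cM&=\ima\int(u^*+1)u_x\,dx .
\end{split}
\end{equation}
Both vanish for $h=0$ and are $O(\eta)$. Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{For every $A\ge1$ there are $\eta_0,C>0$ with the following property. Let $\nu$ be any real number, $|\tau_0|\le A$ and $0<\eta\le\eta_0$. Then the solution of Eqs.~(\ref{u}) and (\ref{data}) exists for $|\zeta|\le A/(|\nu|+\eta^{3/4})$, and there}
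\begin{equation}\label{main}
\sup_x\left|u(x,\zeta)-P\big(x-X(\zeta),\tau(\zeta)\big)\right|\le C\eta^{1/24},
\end{equation}
\emph{where}
\begin{equation}\label{drift}
\begin{split}
X(\zeta)&=\frac{\cH}{2\Gamma(4/3)}\,\zeta|\zeta|^{1/3},\\
\tau(\zeta)&=\tau_0+\nu\zeta-\frac{\cM}{\Gamma(4/3)}\,\zeta|\zeta|^{1/3}.
\end{split}
\end{equation}
\medskip

The momentum therefore advances the rogue wave cycle even when there is no MI, and its effect is of order one at $|\zeta|\sim\eta^{-3/4}$.

To prove the theorem, we remove the rational wave by a Darboux transformation, follow the small field that remains, and then restore the wave. This strategy comes from the stability theory of ordinary solitons \cite{MV,MP}. In the present case the wave has no isolated eigenvalue to remove, so we transform at a nearby spectral point. The small field then acquires a corner at the position of the wave, and the dispersion of this corner produces the drift.

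Below, $\jx=(1+x^2)^{1/2}$, constants in $\lesssim$ and $O(\cdot)$ depend only on $A$, and $\eta$ is sufficiently small. Solutions are understood with $u+1$ continuous in $H^\infty$. Since the coefficient of $u_x$ in Eq.~(\ref{u}) is real, the standard energy method \cite{BS,Kato} gives local existence and uniqueness, and a solution continues as long as $u$ and $u_x$ stay bounded. Until the last step we take $\nu=0$. The symmetry $u(x,\zeta)\to u(-x,-\zeta)$ keeps $\cH$ and reverses $\cM$, so it suffices to treat $0\le\zeta\le T$. We put
\[
T=A\eta^{-3/4},\qquad \ell=T^{1/3},\qquad \kappa=(K\eta)^{1/3},
\]
where the constant $K\ge1$ will be fixed in terms of $A$.

We first pass to a Korteweg--de Vries (KdV) equation. For $m=|u|^2-1$, Eq.~(\ref{u}) gives
\begin{gather*}
m_\zeta+m_{xxx}+3(m^2-|u_x|^2)_x=0,\\
(u_x)_\zeta+(u_x)_{xxx}+6(mu_x)_x=0.
\end{gather*}
Let $i$, $j$ and $k=ij$ be the quaternion units. Then $V=m-u_xj$ has the square $m^2-|u_x|^2-2mu_xj$, and so
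\begin{equation}\label{kdv}
V_\zeta+V_{xxx}+3(V^2)_x=0 .
\end{equation}
This is a noncommutative form of Miura's map \cite{Miura}; for Darboux transformations of Eq.~(\ref{kdv}) see Refs.~\cite{EGR,Cobb}. The profile $P(x-X,\tau)$ corresponds to
\begin{equation}\label{pole}
V=-2(x+Y_*)^{-2},\qquad Y_*=-X+\tfrac12j+\tau k .
\end{equation}
From now on $Y_*(\zeta)$ is given by Eq.~(\ref{drift}), and $Y_0=Y_*(0)$.

Equation (\ref{kdv}) is the compatibility condition of $\psi_{xx}=(\kappa^2-V)\psi$ and $\psi_\zeta=V_x\psi-(2V+4\kappa^2)\psi_x$. For $v=\psi_x\psi^{-1}$ these read
\begin{align}
v_x&=\kappa^2-V-v^2,\label{rx}\\
v_\zeta&=V_{xx}-V_xv-vV_x+v(2V+4\kappa^2)v\nonumber\\
&\quad-(2V+4\kappa^2)(\kappa^2-V).\label{rz}
\end{align}
Eliminating $V$ gives
\[
v_\zeta+v_{xxx}-3(v^2v_x+v_xv^2)+6\kappa^2v_x=0,
\]
which is odd in $v$. Hence Eqs.~(\ref{rx}) and (\ref{rz}) also hold with $(V,v)$ replaced by $(U,-v)$, where
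\begin{equation}\label{U}
U=V+2v_x=2\kappa^2-V-2v^2 .
\end{equation}
In particular, $U$ solves Eq.~(\ref{kdv}).

We shall use an elementary damping estimate twice. Suppose that $r'=-wr-rw\pm r^2+F$ on an interval to the right of $x_0$, with $\rea w\ge\kappa/2$. Since $\rea[\bar r(wr+rw)]=2|r|^2\rea w$, we have $|r|'\le-\kappa|r|+|r|^2+|F|$. If $|r(x_0)|+\kappa^{-1/2}\|F\|\le\kappa/4$, a continuity argument absorbs $|r|^2$ into $\kappa|r|/2$ and yields, on this interval,
\begin{equation}\label{damp}
\begin{split}
\sup|r|&\le|r(x_0)|+\kappa^{-1/2}\|F\|,\\
\|r\|&\le\kappa^{-1/2}|r(x_0)|+2\kappa^{-1}\|F\| .
\end{split}
\end{equation}
The same holds to the left of $x_0$ if $\rea w\le-\kappa/2$.

Next we construct $v$ at $\zeta=0$. Put $y=x+Y_0$ and $n=Y_0/|Y_0|$, so that $\mathbb R+\mathbb Rn$ is a copy of the complex plane. The input is $V=V_b+f$, where $V_b=-2y^{-2}$ and
\[
f=2\rea(P^*h)+|h|^2-h_xj,\qquad \|f\|\lesssim\eta .
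\]
For the bare potential $V_b$ we choose $\psi=D(\kappa y)/y$, with
\[
D(\sigma)=\cosh\sigma-\sigma\sinh\sigma+n(\sinh\sigma-\sigma\cosh\sigma).
\]
We have $D(0)=1$, and the $n$ component of $D$ does not vanish at real $\sigma\ne0$. For large $|\rea\sigma|$ one exponential dominates. Hence $\Theta=D'/D$ is analytic in a strip about the real axis. It satisfies $\Theta=-\sigma-n\sigma^2+O(\sigma^3)$ at the origin, and $\Theta=\pm1+\sigma^{-1}+O(\sigma^{-2})$ as $\rea\sigma\to\pm\infty$. The corresponding solutions of Eqs.~(\ref{rx}) and (\ref{U}) are
\begin{equation}\label{bare}
v_b=-y^{-1}+\kappa\Theta(\kappa y),\qquad U_b=2\kappa^2\Theta'(\kappa y).
\end{equation}
Fix $c_1\ge1$ so that $\pm\rea v_b\ge3\kappa/4$ for $\pm x\ge c_1/\kappa$, and let $I=[-c_1/\kappa,c_1/\kappa]$. On $I$ the function $\phi=1/\psi$ obeys $|\phi|\asymp\jx$ and
\[
|\phi'-1|+|\phi\phi''|+|y\phi^{-1}-1|\lesssim\kappa^2\jx^2 .
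\]

Let $v_0=v_b+r$ be the solution of Eq.~(\ref{rx}) at $\zeta=0$ with $r(0)=0$. Then $r'=-v_br-rv_b-r^2-f$. Writing $r=\phi R\phi$, we find
\begin{equation}\label{R}
R'=-\phi^{-1}f\phi^{-1}-R\phi^2R,\qquad R(0)=0 .
\end{equation}
The integral of the first term over $I$ is $O(\eta)$. As long as $|R|\lesssim\eta$, that of the second is $O(\eta^2\kappa^{-3})=O(\eta/K)$. For large $K$, therefore, $|R|\lesssim\eta$ on all of $I$, with a constant independent of $K$. At the ends of $I$ this gives $|r|\lesssim\kappa/K$. We now fix $K$ so large that Eq.~(\ref{damp}) applies on both outer half-lines. It gives
\begin{equation}\label{out0}
\pm\rea v_0\ge\kappa/2,\quad |v_0|\lesssim\kappa\quad(\pm x\ge c_1/\kappa),
\end{equation}
and $\|r\|_{L^2(I^c)}\lesssim\kappa^{1/2}$. The equation for $r$ then shows that $r\in H^\infty$. From here on $\kappa\asymp\eta^{1/3}$.

Integrating Eq.~(\ref{R}) once more, we obtain for $x\in I$ and $\pm x>0$
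\begin{equation}\label{Rexp}
R=-\mu_\pm+O\big(\eta\jx^{-3/2}+\kappa^4\jx\big),
\end{equation}
where $\mu_\pm=\int_0^{\pm\infty}y^{-1}fy^{-1}dx=O(\eta)$. The transformed input can be written as
\[
U(x,0)=S-f,\qquad S=U_b+N,
\]
with
\begin{align*}
N=2(r'+f)&=-2(v_br+rv_b+r^2)\\
&=2(\phi'R\phi+\phi R\phi'-r^2).
\end{align*}
On $I$ we have $|N|\lesssim\eta\jx$, $|r|\lesssim\eta\jx^2$, $|r'|\lesssim\eta\jx+|f|$ and $|R'|\lesssim|f|\jx^{-2}+\eta^2\jx^2$. Differentiating the last form of $N$ thus gives $N'=4R+O(\kappa^4\jx+|f|)$. Outside $I$ we have $|v_b|+|r|\lesssim\kappa$ and $|v_b'|\lesssim\kappa^2$, so the other form of $N$ gives $L^2(I^c)$ bounds $O(\kappa^{3/2})$ for $N$ and $r'$, and $O(\kappa^{5/2})$ for $N'$. Moreover $N(0)=0$ and $U_b'=-4n\kappa^3+O(\kappa^4\jx)$. Altogether,
\begin{equation}\label{S}
\begin{gathered}
\|S\|\lesssim\kappa^{3/2},\qquad \|S'\|\lesssim\kappa^{5/2},\\
S(0)=-2\kappa^2+O(\eta),\\
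S'=B-2\mu\sgn x+\epsilon(x).
\end{gathered}
\end{equation}
Here $B=O(\eta)$ is a constant,
\begin{equation}
\mu=\mu_+-\mu_-=\int_{\mathbb R}y^{-1}fy^{-1}dx,
\end{equation}
and $|\epsilon|\lesssim\kappa^4\jx+\eta\jx^{-3/2}+|f|$ on $I$. Using $|\epsilon|\lesssim|S'|+\eta$ outside $I$, we get
\begin{equation}\label{eps}
\big\|\langle x/\ell\rangle^{-1}\epsilon\big\|\lesssim\kappa^{7/2}\ell+\eta\lesssim\eta^{11/12}.
\end{equation}

The strength $\mu$ of the corner is fixed by the two invariants. We have $\rea(y^{-1}fy^{-1})=-\frac12\rea(V_bf)$, $\cH=\rea\int V^2dx$ and $\int V_b^2dx=0$. Hence $\rea\mu=-\cH/4+O(\eta^2)$. For the remaining components put $b=\frac12+i\tau_0$, $\rho=|y|^2$ and $p=\rea(b^*h)$. Up to the term $|h|^2$, we have $f=f_0-h_xj$ with $f_0=4p/\rho-2\rea h$. The identity $\bar yf\bar y=2\rea(\bar yf)\bar y-\rho\bar f$ gives
\[
\mu-\rea\mu=-\int\left[\frac{2b(xf_0-p_x)}{\rho^2}+\frac{h_x}{\rho}\right]dx\;j+O(\eta^2).
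\]
Integration by parts shows that
\[
\int\frac{xf_0-p_x}{\rho^{2}}\,dx=-\int\frac{\rea h_x}{\rho}\,dx .
\]
The preceding expression is therefore $-\Pi k+O(\eta^2)$, where $\Pi=\ima\int(P^*+1)h_x\,dx$. Since $\cM=2\Pi+O(\eta^2)$, we conclude that
\begin{equation}\label{mu}
\mu=-\tfrac14\cH-\tfrac12\cM k+O(\eta^2).
\end{equation}

We turn to the evolution of the small field $U$. Let $\cD F=\int_0^\zeta e^{-(\zeta-\zeta')\partial_x^3}F(\zeta')\,d\zeta'$. For every $T>0$ there is a Banach space $\cB$ of functions on $\mathbb R\times[0,T]$ such that, with constants independent of $T$,
\begin{equation}\label{B}
\begin{gathered}
\|e^{-\zeta\partial_x^3}F\|_\cB\lesssim\|F\|,\qquad
\|\cD F\|_\cB\lesssim T\sup_\zeta\|F\|,\\
\|\cD\partial_x(F_1F_2)\|_\cB\lesssim T^{1/2}\|F_1\|_\cB\|F_2\|_\cB,\\
\sup_\zeta\|F\|+\sup_x\|F_x\|_{L^2_\zeta}\lesssim\|F\|_\cB,\\
\sup_x\|F\|_{L^2_\zeta}\lesssim T^{1/3}\|F\|_\cB .
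\end{gathered}
\end{equation}
For $T=1$, $\cB$ is the Bourgain space $X^{0,b'}$ with a suitable $b'>1/2$ \cite{Bourgain}. The second line is the bilinear estimate of Kenig, Ponce and Vega \cite{KPV96}, applied to each pair of real components. The last two lines follow from their smoothing estimate \cite{KPV91}, Bernstein's inequality at low frequencies, and the transfer principle \cite{Tao}. Other values of $T$ are reached by the scaling $\|F\|_\cB=\ell^{1/2}\|F(\ell x,T\zeta)\|_{X^{0,b'}}$.

Since $T^{1/2}\kappa^{3/2}\lesssim\eta^{1/8}$, the contraction principle gives a solution of Eq.~(\ref{kdv}) on $[0,T]$ with data $S-f$ and
\begin{equation}\label{Usmall}
\|U\|_\cB\lesssim\kappa^{3/2}.
\end{equation}
As usual, higher regularity persists on the same interval \cite{KPV96,Tao}. The bilinear estimate on short intervals also shows that this is the only solution continuous in $H^\infty$. Put $\tilde S=e^{-\zeta\partial_x^3}S$, so that $\|\tilde S\|_\infty\lesssim\kappa^2$. Writing $U^2=\tilde S^2+\tilde S(U-\tilde S)+(U-\tilde S)U$ in the Duhamel formula and absorbing the last two terms, we find
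\begin{equation}\label{Ulin}
\|U-\tilde S\|_\cB\lesssim\eta+T\kappa^{9/2}\lesssim\eta^{3/4}.
\end{equation}
Together with $\|\tilde S-S\|\lesssim\ell\|S'\|$, this implies
\begin{equation}\label{Uslow}
\|U(\zeta)-U(0)\|\lesssim\kappa^{3/2}\eta^{1/12}.
\end{equation}

The quantity that drives the wave is the accumulated value of $U$ near $x=0$. Let $\chi\ge0$ be smooth, even and supported in $[-1,1]$, with $\int\chi=1$. Fourier transformation of each real component gives
\[
\int_0^\zeta\!\!\int\chi\,(\tilde S-S)\,dx\,d\zeta'=\int\zeta J(x/\zeta^{1/3})\,(\chi*S')\,dx,
\]
where the real kernel $J$ is defined by
\[
\hat J(-\xi)=\frac1{i\xi}\left[\frac{e^{i\xi^3}-1}{i\xi^3}-1\right].
\]
This symbol lies in $H^1$ and vanishes at $\xi=0$. Hence $\jx J\in L^2$ and $\int J\,dx=0$, and the constant $B$ in Eq.~(\ref{S}) drops out. The corner contributes through
\[
\int J\sgn x\,dx=\frac2\pi\int_0^\infty\!\left(1-\frac{\sin\xi^3}{\xi^3}\right)\frac{d\xi}{\xi^2}=\frac1{2\Gamma(4/3)}.
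\]
The value follows by averaging $\int_0^\infty(1-\cos s\xi^3)\xi^{-2}d\xi=\pi s^{1/3}/\Gamma(1/3)$ over $0\le s\le1$.

The remainder $\chi*\epsilon-2\mu(\chi*\sgn-\sgn)$ obeys the bound (\ref{eps}). The $L^2$ norm of $\langle x/\ell\rangle\zeta J(x/\zeta^{1/3})$ is $O(T^{7/6})$, so this remainder contributes $O(T^{7/6}\eta^{11/12})=O(\eta^{1/24})$. Furthermore, $\int\chi S\,dx=-2\kappa^2+O(\eta)$, and $T\eta\lesssim\eta^{1/4}$. By Eqs.~(\ref{B}) and (\ref{Ulin}), replacing $\tilde S$ with $U$ costs $O(T^{5/6}\eta^{3/4})=O(\eta^{1/8})$. Thus
\begin{equation}\label{acc}
\int_0^\zeta\!\Big(\int\chi U\,dx+2\kappa^2\Big)d\zeta'
=-\frac{\mu\,\zeta^{4/3}}{\Gamma(4/3)}+O(\eta^{1/24}).
\end{equation}

We can now restore the wave. Consider any interval $[0,\zeta_1]\subset[0,T]$ on which $u$ exists. Every term on the right of Eq.~(\ref{rz}) contains $V$ or one of its derivatives, except $4\kappa^2(v^2-\kappa^2)$, and $v_0^2-\kappa^2\in H^\infty$. So Eq.~(\ref{rz}) is an ordinary differential equation in $v_0+H^s$ for every $s\ge1$, and its solution continues while $v$ is bounded. It preserves Eq.~(\ref{rx}), because by compatibility the defect obeys a homogeneous linear equation. By uniqueness, the field (\ref{U}) is the solution $U$ found above. Then $2v^2=2\kappa^2-V-U$ is bounded, so $v$ exists on all of $[0,\zeta_1]$.

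Near the peak we use $g=-v^{-1}$. The equations for $(U,-v)$ become
\begin{align}
g_x&=1+g(U-\kappa^2)g,\label{gx}\\
g_\zeta&=-2U-4\kappa^2+U_xg+gU_x\nonumber\\
&\quad-g\left[U_{xx}-(2U+4\kappa^2)(\kappa^2-U)\right]g.\label{gz}
\end{align}
Define $Y(\zeta)=g(0,\zeta)$, so that $Y(0)=Y_0+O(\kappa^2)$ by Eq.~(\ref{bare}). Assume for the moment that $|Y-Y_*|\le1/4$ up to $\zeta$. Since $Y_*$ is bounded and its $j$ component is $1/2$, we then have $|x+Y|\asymp\jx$. Equations (\ref{gx}) and (\ref{Usmall}) and a continuity argument in $x$ give
\begin{equation}\label{gin}
|g-x-Y|\lesssim\kappa^{3/2}\jx^{5/2}\qquad(|x|\le c_2/\kappa).
\end{equation}
Here $c_2\le1$ is a constant small enough that the left side is at most $|x+Y|/2$.

On $[-1,1]$, therefore, $g$ is bounded, $|g_x|\lesssim1+|U|$, and $\int\chi g\,dx=Y+O(\kappa^{3/2})$. We multiply Eq.~(\ref{gz}) by $\chi$ and integrate the term with $U_{xx}$ once by parts:
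\[
\Big|\frac d{d\zeta}\int\chi g\,dx+2\int\chi U\,dx+4\kappa^2\Big|
\lesssim\|U_x\|_{L^2(-1,1)}+\kappa^3 .
\]
By Eqs.~(\ref{B}) and (\ref{Usmall}), the right side has integral $O(T^{1/2}\kappa^{3/2}+T\kappa^3)=O(\eta^{1/8})$. Equations (\ref{acc}) and (\ref{mu}) now yield
\begin{equation}\label{Y}
Y=Y_0+\frac{2\mu\,\zeta^{4/3}}{\Gamma(4/3)}+O(\eta^{1/24})=Y_*+O(\eta^{1/24}).
\end{equation}
This improves the assumption $|Y-Y_*|\le1/4$, which by continuity holds on all of $[0,\zeta_1]$.

Away from the peak we compare $v$ with its initial value. The difference $d=v-v_0$ tends to zero as $|x|\to\infty$, and
\[
d_x=v_0d+dv_0+d^2+U(\zeta)-U(0).
\]
We apply Eq.~(\ref{damp}) inward from $x=\pm\infty$, using Eqs.~(\ref{out0}) and (\ref{Uslow}). Outside $I$ this gives $|d|\lesssim\kappa\eta^{1/12}$ and $\|d\|\lesssim\kappa^{1/2}\eta^{1/12}$. On $c_2\le\kappa|x|\le c_1$ we have $|v_0|\lesssim\kappa$, and Gronwall's inequality extends both bounds to this region. Equation (\ref{U}) then shows that
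\begin{equation}\label{Vout}
\|V(\zeta)\|_{L^2(|x|\ge c_2/\kappa)}\lesssim\kappa^{3/2}.
\end{equation}
In the inner region, Eq.~(\ref{gin}) gives $|v^2-(x+Y)^{-2}|\lesssim\kappa^{3/2}\jx^{-1/2}$. Using Eq.~(\ref{U}) again, we obtain on the whole line
\begin{equation}\label{Vall}
\|V+2(x+Y)^{-2}\|\lesssim\kappa^{3/2}|\ln\kappa|^{1/2}.
\end{equation}
These estimates also bound $v$ independently of $\zeta_1$. Hence $V=2\kappa^2-U-2v^2$ is bounded, so are $u$ and $u_x$, and the solution exists on $[0,T]$.

It remains to recover $u$ from $V$. For $|x_0|\ge2/\kappa$ let $\chi_0=\kappa\chi(\kappa(x-x_0))$. By Eqs.~(\ref{u}) and (\ref{Vout}),
\[
\frac d{d\zeta}\int\chi_0u\,dx=-\int(\chi_0''+6\chi_0m)u_x\,dx=O(\kappa^4).
\]
Equation (\ref{Vout}) also gives $u(x_0)-\int\chi_0u\,dx=O(\kappa)$. Since $T\kappa^4\lesssim\kappa$, it follows that $u=-1+O(\kappa)$ for $|x|\ge2/\kappa$. For $|x|\le2/\kappa$ we integrate the $j,k$ components of $V+2(x+Y)^{-2}$ from $-2/\kappa$ to $x$. By Eq.~(\ref{Vall}), $-(u+1)j$ equals the $j,k$ part of $2(x+Y)^{-1}$ up to $O(\kappa|\ln\kappa|^{1/2})$. The $j,k$ part of $2(x+Y_*)^{-1}$ is exactly $-(P_*+1)j$, where $P_*=P(x-X,\tau)$. With Eqs.~(\ref{pole}), (\ref{Y}) and (\ref{Vall}) we arrive at
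\begin{equation}\label{zh}
\|u-P_*\|_\infty+\|(u-P_*)_x\|\lesssim\eta^{1/24}.
\end{equation}
This proves the theorem for $\nu=0$.

Finally, let $\nu$ be arbitrary. Define $w(x,s,\zeta)$ by solving the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
w_s=i\left[\tfrac12w_{xx}+(|w|^2-1)w\right]
\end{equation}
with the solution just constructed as data at $s=0$. The norm in Eq.~(\ref{zh}) is that of the Zhidkov algebra \cite{Zhidkov}. The group $e^{is\partial_x^2/2}$ is bounded on it for $|s|\le A$, because $|e^{-is\xi^2/2}-1|\le|s|^{1/2}|\xi|$. Since $P(x-X,\tau+s)$ solves Eq.~(\ref{nls}), the Duhamel formula and Gronwall's inequality keep $w$ within $O(\eta^{1/24})$ of it for $|s|\le A$. Being bounded, $w$ exists on this interval and remains in $-1+H^\infty$.

The two parts of Eq.~(\ref{u}) are commuting flows of the same integrable hierarchy \cite{AKNS}. Consequently $w_\zeta+w_{xxx}+6(|w|^2-1)w_x$ solves the linearization of Eq.~(\ref{nls}). It vanishes at $s=0$, and hence for all $|s|\le A$. Therefore $u=w(x,\nu\zeta,\zeta)$ is the solution of Eqs.~(\ref{u}) and (\ref{data}). This adds $\nu\zeta$ to $\tau$ and completes the proof.

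We now return to the size of the wave and take $\tau_0=0$. Let $\Delta L$ be the length of the largest $z$ interval around $0$ on which the solution exists and $\sup_t|E|^2\ge5a^2$, which is half the peak excess over the background. Without perturbation, Eq.~(\ref{peak}) gives $\Delta L=2/(aG_0)$, the law of Ref.~\cite{Liu}. Let $\Delta L_{\min}$ be the infimum of $\Delta L$ over all perturbations with $\|h\|_{H^1}\le\eta$. Then, uniformly in $q$,
\begin{equation}\label{length}
\begin{gathered}
\Delta L_{\min}=\frac{2\zeta_*}{|\beta|a^3}\left[1+O(\eta^{1/24})\right],\\
\frac{G_0}{2|\beta|a^2}\,\zeta_*+c_*\eta\,\zeta_*^{4/3}=\frac12,
\end{gathered}
\end{equation}
where $\zeta_*$ is the positive root and
\[
c_*=\frac{4}{\Gamma(4/3)}\left(\pi\int_0^\infty\frac{\xi^2e^{-\xi}}{1+\xi^2}\,d\xi\right)^{1/2}.
\]
In particular,
\begin{equation}
\Delta L_{\min}\asymp\frac1{aG_0+|\beta|a^3\eta^{3/4}} .
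\end{equation}

To derive Eq.~(\ref{length}), let $W=P(x,0)$. Then $\cM=-2\int W_x\ima h\,dx+O(\eta^2)$. The integral is at most $\eta\|W_x\|_{H^{-1}}$ in modulus, and either sign of this bound is attained by a real multiple of $i(1-\partial_x^2)^{-1}W_x$. The Fourier transform of $W+1$ is $2\pi e^{-|\xi|/2}$, so $2\|W_x\|_{H^{-1}}=c_*\Gamma(4/3)$. On the range of the theorem we thus have
\[
|\tau(\zeta)|\le|\nu||\zeta|+c_*\eta|\zeta|^{4/3}+O(\eta),
\]
with equality for the extremal perturbation of the appropriate sign. The root $\zeta_*$ is comparable to $1/(|\nu|+\eta^{3/4})$, so $2\zeta_*$ is in this range for a fixed $A$. The intensity (\ref{peak}) crosses $5$ with nonzero slope at $|\tau|=1/2$. Changing $\zeta_*$ by a small relative amount changes $|\nu|\zeta_*+c_*\eta\zeta_*^{4/3}$ by at least the same relative amount. Equation (\ref{length}) now follows from Eq.~(\ref{main}).

On the stability line, the same argument applies to an individual perturbation. Let $h=\eta h_1$, where $h_1$ is fixed and $\int W_x\ima h_1\,dx\ne0$. This condition is open and dense, and it admits compactly supported $h_1$. As $\eta\to0$,
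\begin{equation}
\Delta L=\frac2{|\beta|a^3}\left[\frac{\Gamma(4/3)}{2|\cM|}\right]^{3/4}\left[1+O(\eta^{1/24})\right],
\end{equation}
where the constant now depends on $h_1$. At $\zeta=\pm A\eta^{-3/4}$, the stage $|\tau|$ is of order $A^{4/3}$, while $\sup_x|P+1|\le2/|\tau|$. Taking $A$ large and then $\eta$ small, we see that the field at both ends is as close to the plane wave as we wish. The perturbed w-shaped wave thus rises from the background and sinks back into it, although the MI gain is zero.

Near the line, the two terms in $\tau(\zeta)$ can compete. Suppose that $\nu\cM>0$, $|\nu|\asymp\eta^{3/4}$ and $|\cM|\asymp\eta$. Then $\tau$ vanishes at the three points
\[
\zeta=0,\qquad \zeta=\pm\left[\Gamma(4/3)\,\nu/\cM\right]^3,
\]
and between them $|\tau|$ rises to $\frac{27}{256}\Gamma(4/3)^3\nu^4/|\cM|^3$. A perturbed first-order wave then reaches the amplitude $3a+O(\eta^{1/24})$ three times, with dips of order $a$ in between.

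In summary, we have extended the relation between wave length and MI gain from the exact rational solution of the HE to all of its small smooth $H^1$ perturbations. The position and the stage of the wave drift as $z^{4/3}$, at rates given by the Hamiltonian and the momentum. The length follows $1/G_0$ when $G_0\gg|\beta|a^2\eta^{3/4}$, and its least value saturates at order $\eta^{-3/4}$ closer to the stability line. The exponents $4/3$ and $3/4$ and the leading constants are exact, whereas the error exponent $1/24$ has not been optimized. On this scale the wave stays near the rational family in the uniform norm. Its later departure from the family, which Ref.~\cite{Ling} establishes for special data, is not described by our theorem. The corresponding drift of higher-order waves also remains to be studied.

\end{document}
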